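# A Gradient Estimator of Linear Dimension for Smooth and Nonsmooth Stochastic Differential Equations

Claude

*Autonomous unpublished manuscript*

## Abstract

Overparameterized stochastic differential equations (SDEs) are trained with stochastic gradients in a parameter $\theta\in\mathbb R^n$. The generator gradient estimator of Wang, Blanchet and Glynn simulates a number of equations that does not depend on $n$. When the volatility depends on $\theta$, however, it needs order $d^3$ equations in state dimension $d$, and twice differentiable coefficients. A matrix adjoint lowers the count to order $d^2$. We construct an unbiased estimator for jump diffusions that uses at most $4d$ equations and differentiates in $\theta$ at a single point. Its variance bound involves $n$ and $d$ only through norms of the data. For elliptic noise we need only $2d$ equations and Lipschitz data, so the drift, volatility, jumps and rewards may all be ReLU networks. In that setting the original estimator can be biased. We also prove that if both the second-order bounds and ellipticity are dropped, no estimator with a bounded expected number of queries can be unbiased with bounded variance, even for $d=3$.

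## 1 Introduction

Let $X^\theta$ be the $\mathbb R^d$-valued solution, started from $y$ at time $t$, of

$$dX^\theta_s=\mu_\theta(s,X^\theta_s)\,ds+\sigma_\theta(s,X^\theta_s)\,dB_s+\int\chi_\theta(s,X^\theta_{s-},z)\,\widetilde N(ds,dz). \tag{1.1}$$

The parameter $\theta\in\Theta\subset\mathbb R^n$ may hold the weights of a neural network. We wish to estimate the $\theta$-gradient of

$$v_\theta(t,y)=E\Big[\int_t^T\rho_\theta(s,X^\theta_s)\,ds+g_\theta(X^\theta_T)\Big]. \tag{1.2}$$

Pathwise differentiation and its adjoint form carry $\theta$-derivatives along the whole trajectory. Wang, Blanchet and Glynn [1] instead differentiate the generator at one random time. Their Theorem 3 gives an unbiased estimator with variance at most $C(1+|x|)^{2m+4}$, where $x$ is the initial state and $m$ is the growth rate of the rewards.

That theorem has four restrictions. It simulates the full second variation of the flow. Its jump term uses a separate gradient sample for every jump mark $z$. It assumes bounded second derivatives of the coefficients and a classical solution of the backward equation. Finally, its constant may depend on $n$ and $d$. This raises a question:

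*Is there an unbiased estimator that uses $O(d)$ equations and one parameter derivative, loses no dimensional factor in its variance bound, and tolerates nonsmooth coefficients?*

We give one, the *rank-one generator gradient estimator* (Theorem 3). It applies in two cases. The *smooth case* contains the setting of [1, Theorem 3]. The *elliptic case* requires neither second derivatives nor continuous first derivatives. Both cases allow any Lévy measure and a superlinear one-sided Lipschitz drift, and neither assumes anything about the value function. Theorem 4 shows that first-order bounds alone are not enough.

**Table 1.** Requirements when the volatility depends on $\theta$.

| Estimator | Scalar equations | $\theta$-derivatives of the coefficients | Regularity in $x$ |
|---|---|---|---|
| Pathwise differentiation | $d+dn$ | along the path | first order |
| Stochastic adjoint [5, 6] | $2d+n$ | along the path | first order |
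| Generator gradient [1] | $d+d^2+\frac12d^3$ | at one time | second order |
| The same, with the matrix adjoint of [4] (no jumps) | $2d+d^2$ | at one time | second order |
| **Theorem 3, smooth case** | $4d$ | at one point | second order |
| **Theorem 3, elliptic case** | $2d$ | at one point | Lipschitz |

The variance bound is an essential part of this comparison. A pathwise derivative in one random direction of $\mathbb R^n$ also uses $2d$ equations, but it multiplies the second moment by about $n$.

### 1.1 Literature Review

**Gradient Estimation:** The closest work is [1], from which we take the generator representation and the randomized time. For diffusions, the representation already appears in Gobet and Munos [3]. They estimate the Hessian under ellipticity by Malliavin weights, which permit rougher rewards than ours but contain second derivatives of the coefficients. Badolle, Gupta and Khammash [2] interpret [1] as an adjoint state method. Domingo-Enrich and Han [4] estimate the Hessian by a $d\times d$ adjoint equation and note that any unbiased estimate may replace it. First-order adjoints are developed in [5, 6, 7].

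**Randomized Derivatives:** Our smooth case combines Hutchinson's trace estimator [8] with Pearlmutter's Hessian-vector product [9]. The elliptic case uses the Bismut–Elworthy–Li formula [10], whose weight is computed by an adjoint in [11]. Chains of weights at random times come from parametrix and branching methods [12, 13, 14], and singular time densities were used to obtain finite variance in [15, 16]. To our knowledge, the Hessian estimator for Lipschitz data in Section 3.2 and its dimension-free bound are new.

**Densities and Lower Bounds:** Lemma 5 uses the freezing argument of Fournier and Printems [17], in the spirit of Debussche and Fournier [18]. Query lower bounds for expectations of SDEs appear in [19]. Theorem 4 concerns derivatives, on a class with uniformly Lipschitz data.

### 1.2 Remarks on Paper Organization

Section 2 motivates the construction informally. Section 3 states the assumptions and results, and Section 4 applies them to ReLU models. The theorems are proved in the appendices.

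## 2 Key Methodological Insights

We work at $\theta=0$ and drop that subscript, so that $v=v_0$ and $\nabla_\theta\mu=\nabla_\theta\mu_\theta|_{\theta=0}$. The symbol $\nabla$ denotes the space derivative, and $\sigma_i$ is the $i$th column of $\sigma$. In this section there are no jumps and the calculations are formal.

The representation used in [1] is

$$\partial v(t,y)=E\Big[\int_t^T\Big(\partial\rho+\partial\mu^\top\nabla v+\sum_i\partial\sigma_i^\top\nabla^2v\,\sigma_i\Big)(s,X_s)\,ds+\partial g(X_T)\Big], \tag{2.1}$$

with $\partial=\nabla_\theta$. It is linear in $\nabla^2v$. It therefore suffices to produce two random vectors with $E[UW^\top]=\nabla^2v$, and no matrix need be simulated. For smooth data, one can take $W$ Gaussian and let $U$ be a pathwise Hessian applied to $W$.

For Lipschitz data there is no pathwise Hessian. The key observation is that a spatial translation of the model is itself a parameter, so (2.1) also holds with $\partial=\nabla$. This version contains only first derivatives of the data. Under ellipticity, we can differentiate it in $y$ by inserting a Bismut–Elworthy–Li weight:

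$$\nabla^2v(t,y)=E\Big[\int_t^T\Big(\nabla\rho+\nabla\mu^\top\nabla v+\sum_i\nabla\sigma_i^\top\nabla^2v\,\sigma_i\Big)(s,X_s)W_{t,s}^\top\,ds+\nabla g(X_T)W_{t,T}^\top\Big].$$

This is a linear Volterra equation for the Hessian. To sample it, the gradient estimator calls itself with $x$ in place of $\theta$. Successive calls occupy successive time intervals, so together they cross $[0,T]$ at most once. An arcsine law for the random time controls the singularities at $s=t$ and $s=T$.

## 3 Jump Diffusions and the Rank-One Generator Gradient Estimator

In (1.1), $B$ is a $d'$-dimensional Brownian motion, and $\widetilde N$ is an independent compensated Poisson measure with intensity $ds\,\nu(dz)$. Fix a function $\gamma>0$ such that $\bar\nu=\gamma^2\nu$ is a probability measure under which $\gamma$ has all moments. For any nonzero Lévy measure, a multiple of $|z|\wedge1$ will do. Models without jumps have $\chi=0$.

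Write $\chi_\theta=\gamma c_\theta$ and $\beta_\theta=(\mu_\theta,\sigma_\theta,c_\theta)$. For a triple $f=(f^1,f^2,f^3)$, put

$$f\,d\Xi=f^1ds+f^2dB+\int\gamma f^3\,\widetilde N(ds,dz),$$

with left limits understood in integrands. Then (1.1) reads $dX^\theta=\beta_\theta(X^\theta)\,d\Xi$. By Taylor's formula, its generator is

$$\mathcal L_\theta f=\mu_\theta^\top\nabla f+\frac12\sum_i\sigma_{\theta,i}^\top\nabla^2f\,\sigma_{\theta,i}+\int\!\!\int_0^1(1-u)\,c_\theta^\top\nabla^2f(x+u\chi_\theta)\,c_\theta\,du\,d\bar\nu .$$

As in [1], $|\cdot|$ is the Frobenius norm. We write $\|\cdot\|$ for the operator norm and set $w(x)=1+|x|$. The set $\Theta$ is an open ball about $0$ of radius at most one. Bounds on derivatives are imposed where the derivatives exist; elsewhere the derivatives are set to zero.

### 3.1 Probabilistic Representation of the Gradient

**Assumption 1.** The data are Borel measurable. There are $L\ge1$ and $\ell,m,q\ge0$ such that the following hold uniformly in $\theta,s,z$.

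1. The coefficients are locally Lipschitz in $x$ and bounded by $L$ at $x=0$. Moreover,
$$\langle\mu_\theta(s,x)-\mu_\theta(s,x'),x-x'\rangle\le L|x-x'|^2,\qquad\|\nabla\mu_\theta\|\le Lw^q,\qquad|\nabla\sigma_\theta|,\,|\nabla c_\theta|\le L.$$
2. The rewards $\rho,g$ are locally Lipschitz in $x$ and bounded by $L$ at $x=0$, and $|\nabla\rho|,|\nabla g|\le Lw^m$.
3. For each $f\in\{\mu,\sigma,c,\rho,g\}$, the derivative $\nabla_\theta f$ at $\theta=0$ exists for almost every value of the other arguments, and
$$|f_\theta-f|\le\ell|\theta|w^a,\qquad|\nabla_\theta f|\le\ell w^a.$$
Here $a=q+1$ for $\mu$, $a=1$ for $\sigma,c$, and $a=m+1$ for $\rho,g$.

Under item 1, equation (1.1) has a pathwise unique strong solution [20], and the solutions form a Markov family.

**Assumption 2.** At $\theta=0$ the data are $C^2$ in $x$, with
$$|\nabla^2\mu|,\,|\nabla^2\sigma|,\,|\nabla^2c|\le Lw^q,\qquad\|\nabla^2\rho\|,\,\|\nabla^2g\|\le Lw^m.$$
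The $\theta$-derivatives of the data exist everywhere and are continuous in $(\theta,x)$.

**Assumption 3.** For some $\lambda>0$ and $\kappa\ge1$, we have $\sigma_\theta\sigma_\theta^\top\succeq\lambda^2I$ and $\|\sigma_\theta\|,|c_\theta|\le\kappa\lambda$.

The *smooth case* means Assumptions 1 and 2. The *elliptic case* means Assumptions 1 and 3. Put $\bar m=m+q$.

A constant is *structural* if it depends only on $L,T,m,q$, the moments of $\gamma$ under $\bar\nu$ and, in the elliptic case, $\kappa$. In particular, it does not depend on $n,d,d'$ or $\lambda$.

*Remark.* Assumptions 1, 3 and 4 of [1] imply the smooth case with $q=0$. Here we read their bound on $\nabla\chi_\theta$ as a bound on $\nabla\chi_\theta/\gamma$, as their proofs do. Their Assumption 2, on classical solutions, is not needed.

For $\partial\in\{\nabla_\theta,\nabla\}$, define

$$\partial\mathcal Lf=\partial\mu^\top\nabla f+\sum_i\partial\sigma_i^\top\nabla^2f\,\sigma_i+\int\!\!\int_0^1\partial c^\top\nabla^2f(x+u\chi)\,c\,du\,d\bar\nu. \tag{3.1}$$

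**Theorem 1 (Probabilistic Representation of the Gradient).** *In either case, $v(t,\cdot)\in C^2$ for $t<T$, the map $\theta\mapsto v_\theta(t,y)$ is differentiable at $0$, and*

$$\nabla_\theta v(t,y)=E\Big[\int_t^T(\nabla_\theta\mathcal Lv+\nabla_\theta\rho)(s,X_s)\,ds+\nabla_\theta g(X_T)\Big].$$

### 3.2 Probabilistic Representation of the Space Derivatives

Let $X$ start from $(t,y)$, and evaluate all data along $X$. Define $J$ by $dJ=\nabla\beta\,J\,d\Xi$ with $J_t=I$, and put

$$Z(t,y)=\int_t^TJ_s^\top\nabla\rho\,ds+J_T^\top\nabla g.$$

In the smooth case, for $\xi\in\mathbb R^d$, let $dJ^\xi=(\nabla\beta\,J^\xi+\nabla^2\beta[J\xi]\,J)\,d\Xi$ with $J^\xi_t=0$, and put

$$H(t,y)\xi=\int_t^T\big(J_s^\top\nabla^2\rho\,J_s\xi+(J^\xi_s)^\top\nabla\rho\big)ds+J_T^\top\nabla^2g\,J_T\xi+(J^\xi_T)^\top\nabla g.$$

In the elliptic case, let $\sigma^+=\sigma^\top(\sigma\sigma^\top)^{-1}$ and put

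$$W_{t,s}=\frac1{s-t}\int_t^s(\sigma^+J_r)^\top dB_r.$$

The matrices $J$ and $J^\xi$ serve only to define these vectors. They are never simulated.

A *probe* for $(t,y,M)$, where $t<T$ and $M\in\mathbb R^{d\times l}$, is a random pair $(U,\eta)\in\mathbb R^d\times\mathbb R^l$, to be specified below. Given probes, we define a routine $D_\partial(t,y)$ for $\partial\in\{\nabla_\theta,\nabla\}$. Each draw and each call uses fresh randomness.

1. With probability $1/2$, set $\tau=T$. Otherwise draw $\tau\in(t,T)$ from the density $\psi_t(s)=1/\big(\pi\sqrt{(s-t)(T-s)}\big)$. Run $X$ from $(t,y)$ to time $\tau$.
2. If $\tau=T$, return $2\,\partial g(X_T)$.
3. Otherwise return $2G_\partial(\tau,X_\tau)/\psi_t(\tau)$. Here $G_\partial(s,x)=\partial\rho(s,x)+3\Gamma$, and $\Gamma$ is one of the following, each with probability $1/3$:
   - $\partial\mu(s,x)^\top Z(s,x)$;
   - $\sum_i\eta_i\,\partial\sigma_i(s,x)^\top U$, with a probe for $(s,x,\sigma(s,x))$;
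   - $\eta\,\partial c(s,x,z)^\top U$, with $z\sim\bar\nu$, $u\sim\mathrm{Unif}[0,1]$ and a probe for $(s,\,x+u\chi(s,x,z),\,c(s,x,z))$.

The probes are as follows.

- **Smooth case.** Draw $\eta\sim N(0,I_l)$ and set $U=H(t,y)M\eta$.
- **Elliptic case.** Set $U=D_\nabla(t,y)$ and $\eta=M^\top W_{t,\tau}$, using the time and the path drawn in step 1 of that call.

An elliptic probe calls one further probe with probability $1/3$, and none otherwise. The recursion therefore stops almost surely, after $3/2$ probes on average.

**Theorem 2 (Probabilistic Representation of the Space Derivatives).** *In either case, for $t<T$,*

$$EZ(t,y)=\nabla v(t,y),\qquad E[U\eta^\top]=\nabla^2v(t,y)M.$$

*There is a structural $C$ such that $E|Z(t,y)|^2\le Cw(y)^{2m}$ and, for every linear map $b$ from $\mathbb R^l$ to a Euclidean space,*

$$E\big[|b\eta|^2|U|^2\big]\le C|b|^2w(y)^{2\bar m}\times\begin{cases}|M|^2&\text{in the smooth case},\\[2pt]\dfrac{\|M\|^2}{\lambda^2(T-t)}&\text{in the elliptic case.}\end{cases} \tag{3.2}$$

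### 3.3 The Rank-One Generator Gradient Estimator

Our estimator is $D(x)=D_{\nabla_\theta}(0,x)$.

As in [1], we measure cost by the number of scalar equations and treat their solutions as exact. We count adjoint equations as well. A *backward equation* in $\mathbb R^k$ is the limit in probability, as the mesh tends to zero, of a recursion

$$\mathsf p_i=\mathsf p_{i+1}+(\Delta_iA)^\top\mathsf p_{i+1}+\Delta_iR,\qquad\mathsf p_{\rm end}=\zeta, \tag{3.3}$$

where the semimartingales $A,R$ and the vector $\zeta$ are determined by the forward path. In our uses, $(\Delta_iA)^\top\mathsf p$ is a vector-Jacobian product of the coefficients. Such an equation counts as $k$ scalar equations.

**Theorem 3.** *In either case, $ED(x)=\nabla_\theta v(0,x)$. One sample requires the $\theta$-gradient of one scalar function of the data at one point. With a structural constant $C$, the following hold.*

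1. *In the smooth case, at most $4d$ scalar equations are solved over any point of $[0,T]$, and*
$$E|D(x)|^2\le C\ell^2(1+|x|)^{2(m+q)+4}.$$
2. *In the elliptic case, at most $2d$ scalar equations are solved over any point of $[0,T]$, and*
$$E|D(x)|^2\le C\ell^2(1+|x|)^{2(m+q)+2}.$$

*Remark.* For $q=0$, part 1 has the growth rate of [1, Theorem 3] and part 2 improves it. Neither part requires $T$ or $L$ to be small.

### 3.4 First-Order Bounds Alone Do Not Suffice

Let $\mathcal C$ be the class of $C^\infty$ models with $d=3$, $d'=n=T=1$ and $\chi=\rho=0$ that satisfy Assumption 1 with $L=\ell=3$ and $m=q=0$.

Consider randomized, adaptive estimators that know $\mu_0$ and $\sigma_0$ completely. They may thus simulate paths and their variations at no cost. They learn everything else by *queries*. A query at $(\theta,s,x)$ returns the values and all $(\theta,x)$-derivatives of $\mu,\sigma,g$ there. On $\mathcal C$, our estimator uses at most two queries.

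**Theorem 4.** *If the expected number of queries of an estimator $\widehat D$ is bounded on $\mathcal C$, then*

$$\sup_{\mathcal C}E|\widehat D-\nabla_\theta v(0,0)|^2\ge\frac1{4\pi e},$$

*however large that bound is. If $\widehat D$ is also unbiased on $\mathcal C$, then its variance is unbounded on $\mathcal C$.*

## 4 Example: ReLU Drift and Volatility

**ReLU Networks:** Let $\mu_\theta,\rho_\theta,g_\theta$ be ReLU networks of any width and depth. Let $\sigma_\theta=\lambda(2I+S_\theta)$, where $S_\theta$ is a ReLU network followed by Euclidean projection onto $\{\|S\|\le1\}$, and let $\chi=0$. Assumption 3 holds with $\kappa=3$.

On bounded parameter sets, these data are Lipschitz in $x$, and Lipschitz in $\theta$ with a constant of order $w(x)$. By the theorems of Rademacher and Fubini, for almost every base point $\theta_0$ they are differentiable in $\theta$ at $\theta_0$ for almost every $(s,x)$. Theorem 3 therefore applies at almost every $\theta_0$. Its constant does not involve the number of units or kinks.

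**Bias of the Original Estimator:** The concluding section of [1] suggests using almost-everywhere derivatives for ReLU models. This can fail when the volatility depends on $\theta$. For $|\theta|<1/2$, consider

$$dX^\theta=\max(X^\theta,0)\,ds+(1+\theta)\,dB,\qquad X^\theta_0=0,\qquad g(x)=x,\qquad\rho=0.$$

By homogeneity, $X^\theta=(1+\theta)X^0$. Since $X^0\ge B$,

$$\nabla_\theta v(0,0)=EX^0_T\ge\int_0^TE\max(B_s,0)\,ds>0.$$

Only the volatility depends on $\theta$, and all almost-everywhere second space derivatives of the data vanish. The estimator of [1] is therefore identically zero. Ours is unbiased by Theorem 3.

When only the drift and rewards depend on $\theta$, the estimator of [1] uses $Z$ alone. Theorems 1 and 2 then prove that it is unbiased in the elliptic case. This covers the ReLU model that is tested numerically in [1].

## 5 Concluding Remarks

The count of equations omits discretization error and the cost of evaluating the coefficients, as it does in [1]. Unlike the estimator of [1], ours needs the forward path to be stored or regenerated, and in the elliptic case it applies $(\sigma^+)^\top$ along that path.

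The Frobenius bounds in Assumption 1 may grow with $d$ in a particular family of models, and our constants grow quickly with $L$, $T$ and $\kappa$. We do not claim a smaller variance than [1] on every model, and we report no experiments.

# Appendices

## A Moment and Stability Estimates

Write $\|\cdot\|_p$ for the norm of $L^p(P)$ and $[\cdot]_p$ for that of $L^p(P\otimes ds\otimes\bar\nu)$. Constants in this appendix are structural, apart from their dependence on $p\ge2$. We often use Vitali's theorem in the following form: convergence in measure, together with boundedness in every $L^p$, gives convergence in every $L^p$.

**Lemma 1.** *Let $dY=f\,d\Xi$ on $[t,T]$, with values in a Euclidean space. Suppose that a predictable $e(s,z)\ge0$ satisfies, for all $z$,*

$$\langle Y,f^1\rangle\le L|Y|^2+e|Y|,\qquad|f^2|,\,|f^3|\le L|Y|+e.$$

*Then $\sup_s\|Y_s\|_p\le C(\|Y_t\|_p+[e]_{2p})$.*

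*Proof.* The Hessian of $|y|^p$ has operator norm at most $p^2|y|^{p-2}$. By Itô's formula, the drift of $|Y|^p$ is at most

$$p|Y|^{p-2}\langle Y,f^1\rangle+p^2|Y|^{p-2}|f^2|^2+p^2\int(|Y|+\gamma|f^3|)^{p-2}|f^3|^2\,d\bar\nu.$$

By Young's inequality, this is at most $C|Y|^p+C\int(1+\gamma)^pe^p\,d\bar\nu$. By Cauchy–Schwarz, the last term has $P\otimes ds$-integral at most $C[e]_{2p}^p$. Localization, Gronwall's lemma and Fatou's lemma finish the proof. ∎

**Lemma 2.** *Let $dY^k=(\alpha_kY^k+r_k)\,d\Xi$, where the predictable triples of linear maps $\alpha_k$ satisfy $\langle y,\alpha_k^1y\rangle\le L|y|^2$ and $|\alpha_k^2y|,|\alpha_k^3y|\le L|y|$. Suppose that $\alpha_k\to\alpha$ and $r_k\to r$ in every $L^p(P\otimes ds\otimes\bar\nu)$, and that the initial values are deterministic and converge. Then $\sup_s\|Y^k_s-Y_s\|_p\to0$, where $Y$ solves the limiting equation.*

*Proof.* By Lemma 1, $Y$ has bounded moments. Apply Lemma 1 to $Y^k-Y$ with $e=|(\alpha_k-\alpha)Y|+|r_k-r|$. ∎

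Under Assumption 1, Lemma 1 and the Itô isometry give, for processes started from $(t,y)$,

$$\|w(X^\theta_s)\|_p\le Cw(y),\qquad\|X^\theta_s-X_s\|_p\le C\ell|\theta|w(y)^{q+1},\qquad\|X^\theta_s-X^\theta_r\|_2\le Cw(y)^{q+1}|s-r|^{1/2}. \tag{A.1}$$

To bound $J$ without a dimensional factor, let $\dot\Phi=\nabla\mu(s,X_s)\Phi$ with $\Phi_t=I$. The one-sided Lipschitz condition gives $\|\Phi\|\le\exp(LT)$. Lemma 1 applies to $J-\Phi$ in the Frobenius norm, with initial value zero and $e=L\exp(LT)$. Hence

$$\sup_sE\|J_s\|^p\le C,\qquad E|Z(t,y)|^2\le Cw(y)^{2m}. \tag{A.2}$$

In the smooth case, Lemma 1 applies to $J^\xi$ with $e=Lw(X)^q\|J\|^2|\xi|$. Hence

$$\sup_s\|J^\xi_s\|_p\le C|\xi|w(y)^q,\qquad E|H(t,y)\xi|^2\le C|\xi|^2w(y)^{2\bar m}. \tag{A.3}$$

## B Proof of Theorems 1 and 2: The Smooth Case

### B.1 Proof of Theorem 2

Extend each process as a constant on $[0,t]$, which multiplies its coefficients by $1_{(t,T]}$. Lemma 1, applied to differences, shows that $X$ is continuous in $(t,y)$ in the norms $\sup_s\|\cdot\|_p$. Lemma 2 gives the same for $J$ and $J^\xi$.

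Let $X^\delta,J^\delta$ correspond to the starting point $y+\delta\xi$. The quotient $(X^\delta-X)/\delta$ solves a linear equation with

$$\alpha_\delta=\int_0^1\nabla\beta\big(X+u(X^\delta-X)\big)\,du,\qquad r_\delta=0.$$

By Lemma 2 it converges to $J\xi$. The quotient $(J^\delta-J)/\delta$ solves a linear equation with

$$\alpha_\delta=\nabla\beta(X^\delta),\qquad r_\delta=\delta^{-1}\big(\nabla\beta(X^\delta)-\nabla\beta(X)\big)J\to\nabla^2\beta[J\xi]\,J,$$

so it converges to $J^\xi$.

The mean value formula and Vitali's theorem now give $\nabla v=EZ$ and $\nabla^2v\,\xi=EH\xi$. Both are jointly continuous in $(t,y)$ and have polynomial growth.

Since $\eta$ is independent of the path, $E[U\eta^\top]=\nabla^2v\,M$. Finally, (3.2) follows from (A.3) and the Gaussian bound $E[|b\eta|^2|M\eta|^2]\le3|b|^2|M|^2$. ∎

### B.2 Proof of Theorem 1

We follow the comparison argument of [1]. The next lemma, proved in Section B.3, replaces the assumption of a classical solution.

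**Lemma 3.** *In the smooth case, let $\widetilde X$ start from $(t,y)$ and solve any equation of the form (1.1) that satisfies item 1 of Assumption 1. Let $\widetilde{\mathcal L}$ be its generator. Then*

$$E\Big[\int_t^T\rho(s,\widetilde X_s)\,ds+g(\widetilde X_T)\Big]-v(t,y)=E\int_t^T(\widetilde{\mathcal L}-\mathcal L)v(s,\widetilde X_s)\,ds.$$

Taking $\widetilde X=X^\theta$ gives

$$v_\theta(t,y)-v(t,y)=E\Big[\int_t^T\big((\mathcal L_\theta-\mathcal L)v+\rho_\theta-\rho\big)(s,X^\theta_s)\,ds+(g_\theta-g)(X^\theta_T)\Big]. \tag{B.1}$$

With $c^r=c+r(c_\theta-c)$, we have

$$\begin{aligned}(\mathcal L_\theta-\mathcal L)v={}&(\mu_\theta-\mu)^\top\nabla v+\frac12\sum_i(\sigma_{\theta,i}-\sigma_i)^\top\nabla^2v\,(\sigma_{\theta,i}+\sigma_i)\\&+\int\!\!\int_0^1\!\!\int_0^1(c_\theta-c)^\top\nabla^2v(s,x+u\gamma c^r)\,c^r\,du\,dr\,d\bar\nu.\end{aligned} \tag{B.2}$$

Let $\theta_k\to0$ with $\theta_k/|\theta_k|\to\mathbf e$, and put

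$$F_k=\frac{(\mathcal L_{\theta_k}-\mathcal L)v+\rho_{\theta_k}-\rho}{|\theta_k|},\qquad F=\mathbf e^\top(\nabla_\theta\mathcal Lv+\nabla_\theta\rho).$$

By (B.2) and the moments of $\gamma$, the $F_k$ have a common polynomial bound. By continuity of the $\theta$-derivatives and dominated convergence, $F_k(s,x_k)\to F(s,x)$ whenever $x_k\to x$.

By (A.1), $F_k(s,X^{\theta_k}_s)\to F(s,X_s)$ in probability, and Vitali's theorem gives convergence of the integrals. The terminal term is treated in the same way. Every sequence of nonzero $\theta_k\to0$ has a subsequence whose directions converge, so differentiability and the formula follow. ∎

### B.3 Proof of Lemma 3

Take a partition $(t_i)$ of $[t,T]$. Put $f_i=v(t_{i+1},\cdot)$, and let $Y^i$ solve the base equation from $(t_i,\widetilde X_{t_i})$. The Markov property gives

$$Ev(t_i,\widetilde X_{t_i})=E\Big[f_i(Y^i_{t_{i+1}})+\int_{t_i}^{t_{i+1}}\rho(s,Y^i_s)\,ds\Big].$$

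Apply Itô's formula to $f_i(\widetilde X)$ and $f_i(Y^i)$, which agree at time $t_i$. By polynomial growth and (A.1), the local martingales are martingales. Summing over $i$ yields

$$Eg(\widetilde X_T)-v(t,y)=\sum_iE\int_{t_i}^{t_{i+1}}\big(\widetilde{\mathcal L}f_i(s,\widetilde X_s)-\mathcal Lf_i(s,Y^i_s)-\rho(s,Y^i_s)\big)\,ds.$$

As the mesh tends to zero, $Y^i_s-\widetilde X_s\to0$ in $L^2$ by (A.1), where $i$ indexes the interval containing $s$. The data are continuous in $x$, and $\nabla v,\nabla^2v$ are jointly continuous. Vitali's theorem gives the claim. ∎

## C Proof of Theorems 1 and 2: The Elliptic Case

We first bound the probe, and then identify its mean by smooth approximation. Both steps use the operator

$$\mathcal V\phi(t)=\sqrt{T-t}\int_t^T\frac{\phi(s)}{\sqrt{(s-t)(T-s)}}\,ds.$$

It maps $(T-\cdot)^{j/2}$ to $\mathrm B(\frac12,\frac{j+1}2)\,(T-\cdot)^{(j+1)/2}$, where $\mathrm B$ is the beta function. These beta values tend to zero as $j\to\infty$. Hence

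$$\sum_{j\ge0}a^j\|\mathcal V^j1\|_\infty<\infty\qquad\text{for every }a>0. \tag{C.1}$$

### C.1 The Second Moment of the Probe

In this subsection, constants are structural. In any dimension, Itô's formula and Hölder's inequality give

$$E\Big|\int_t^sf\,dB\Big|^4\le36(s-t)\int_t^sE|f|^4dr.$$

Since $|bM^\top(\sigma^+J)^\top|\le|b|\,\|M\|\,\|J\|/\lambda$, estimate (A.2) yields

$$\|bM^\top W_{t,s}\|_4^2\le\frac{C|b|^2\|M\|^2}{\lambda^2(s-t)}. \tag{C.2}$$

Let $U_j$ equal $U$ if the recursion uses at most $j$ probes, counting the outermost one, and let $U_j=0$ otherwise. We claim that, for a structural $C_1$ and all $t,y,M,b$,

$$E\big[|b\eta|^2|U_j|^2\big]\le\phi_j(t)\,\frac{|b|^2\|M\|^2w(y)^{2\bar m}}{\lambda^2(T-t)},\qquad\phi_0=0,\quad\phi_{j+1}=C_1(1+\mathcal V\phi_j). \tag{C.3}$$

The case $j=0$ is trivial. Assume (C.3) for $j$, and let $G_j$ be $G_\nabla$ with the inner $U$ replaced by $U_j$. We bound its three branches.

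- In the drift branch, use (A.2) and $\|\nabla\mu\|\le Lw^q$.
- In the volatility branch, use (C.3) with $b\eta=\sum_i\eta_i\nabla\sigma_i$. Then $|b|\le L$ and $\|M\|\le\kappa\lambda$.
- In the jump branch, use (C.3) with $b\eta=\eta\nabla c$. The same bounds on $b$ and $M$ hold, and $w(x+u\chi)\le(1+L\gamma)w(x)$.

Together with $|\nabla\rho|\le Lw^m$, these give

$$E|G_j(s,x)|^2\le C\Big(1+\frac{\phi_j(s)}{T-s}\Big)w(x)^{2\bar m}.$$

If at most $j+1$ probes are used, then $G_\nabla=G_j$ in the outermost call. Condition on $\tau$ and on the path of that call. Cauchy–Schwarz, (A.1) and (C.2) give

$$E\big[|b\eta|^2|U_{j+1}|^2\big]\le\frac{C|b|^2\|M\|^2w(y)^{2\bar m}}{\lambda^2}\Big[\frac1{T-t}+\int_t^T\sqrt{\frac{T-s}{s-t}}\Big(1+\frac{\phi_j(s)}{T-s}\Big)ds\Big].$$

The bracket is at most $\big(1+\frac\pi2T^2+\sqrt T\,\mathcal V\phi_j(t)\big)/(T-t)$. This proves (C.3) for $j+1$, with $C_1$ independent of $j$.

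By (C.1), the $\phi_j$ are bounded by a structural constant. The recursion stops almost surely, so monotone convergence proves (3.2).

### C.2 The Mean of the Probe

From here to the end of Appendix C, constants may depend on the dimensions and on $\lambda$.

Put $\bar Z=EZ$ and $h(t,y)=E[UW_{t,\tau}^\top]$, so that $E[U\eta^\top]=hM$. By (3.2),

$$\|h(t,y)\|\le Cw(y)^{\bar m}/\sqrt{T-t}. \tag{C.4}$$

Conditioning on the outermost time and path shows that $h=h_0+\mathcal Kh$, where

$$\begin{aligned}h_0(t,y)&=E[\nabla g(X_T)W_{t,T}^\top]+\int_t^TE\big[(\nabla\rho+\nabla\mu^\top\bar Z)(s,X_s)W_{t,s}^\top\big]ds,\\\mathcal Kh(t,y)&=\int_t^TE\big[\mathcal Bh(s,X_s)W_{t,s}^\top\big]ds,\\\mathcal Bh(s,x)&=\sum_i\nabla\sigma_i^\top h(s,x)\sigma_i+\int\!\!\int_0^1\nabla c^\top h(s,x+u\chi)\,c\,du\,d\bar\nu.\end{aligned}$$

By (A.1), (A.2) and (C.2), $h_0$ satisfies a bound of the form (C.4). The same estimates show that

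$$\|f(s,\cdot)\|\le\frac{\phi(s)\,w^{\bar m}}{\sqrt{T-s}}\ \text{ for all }s\quad\Longrightarrow\quad\|\mathcal Kf(t,\cdot)\|\le\frac{C\,\mathcal V\phi(t)\,w^{\bar m}}{\sqrt{T-t}}. \tag{C.5}$$

By (C.1), the equation $h=h_0+\mathcal Kh$ has exactly one solution satisfying a bound of the form (C.4), namely

$$h=\sum_{j\ge0}\mathcal K^jh_0. \tag{C.6}$$

We need two lemmas, proved in Sections C.4 and C.5.

**Lemma 4 (Bismut–Elworthy–Li).** *Suppose that Assumptions 1–3 all hold. If $f$ is continuous with polynomial growth and $s>t$, then $y\mapsto Ef(X_s)$ is $C^1$, with gradient $E[f(X_s)W_{t,s}]$.*

**Lemma 5.** *Let $X^k$ and $X$ start at time $t$ from points in a bounded set. Suppose that their equations satisfy item 1 of Assumption 1 and Assumption 3 with common constants. Let $s>t$, and suppose that $X^k_s\to X_s$ in probability. If Borel functions $f_k$ converge to $f$ Lebesgue almost everywhere, then $f_k(X^k_s)\to f(X_s)$ in probability.*

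**Smooth Data:** Suppose first that Assumption 2 also holds. Consider the family obtained by replacing $x$ with $x+\theta$ in all the base data, where $\theta\in\mathbb R^d$ and $|\theta|<1$. It falls under the smooth case, with larger constants, and its value function is $v(t,y+\theta)$. Theorem 1 in the smooth case gives

$$\nabla v(t,y)=E\nabla g(X_T)+\int_t^TE\big[(\nabla\rho+\nabla\mu^\top\nabla v+\mathcal B\nabla^2v)(s,X_s)\big]ds.$$

The functions inside the expectations are continuous in $x$, with polynomial growth uniformly in $s$. Differentiate in $y$ using Lemma 4. The integrable bound $\|W_{t,s}\|_2\le C(s-t)^{-1/2}$ justifies differentiation under the time integral.

Since $\nabla v=\bar Z$, we obtain $\nabla^2v=h_0+\mathcal K\nabla^2v$. By (A.3) and uniqueness, $\nabla^2v=h$.

**Lipschitz Data:** Convolve the base data in $x$ with a standard mollifier supported in the ball of radius $1/k$. Regard the result as a model that does not depend on $\theta$, and mark its objects with a superscript $k$.

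For large $k$, these models satisfy Assumptions 1 and 3 with common constants, because $|\sigma^k-\sigma|\le L/k$. Each also satisfies Assumption 2, with a constant depending on $k$. Hence $\nabla v^k=\bar Z^k$ and $\nabla^2v^k=h^k$. The bounds (A.1), (A.2), (C.2), (C.4) and (C.5) hold uniformly in $k$.

Say that $f^k\to f$ *continuously* if $f^k(t,y_k)\to f(t,y)$ whenever $t<T$ and $y_k\to y$. This implies that $f(t,\cdot)$ is continuous and that the convergence is locally uniform in $y$.

Start $X^k$ from $(t,y_k)$, where $y_k\to y$. Since $|\beta^k-\beta|\le Cw^q/k$, Lemma 1 gives $\sup_s\|X^k_s-X_s\|_p\to0$. For each $(s,z)$, the first space derivatives of the mollified data converge almost everywhere in $x$. By Lemma 5, their values along $X^k$ converge in probability to the corresponding values along $X$.

Lemma 2 now gives $J^k\to J$, and the Itô isometry gives $W^k_{t,s}\to W_{t,s}$ in $L^2$. It also follows that $v^k\to v$ and $\bar Z^k\to\bar Z$ continuously.

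Next, suppose that $f^k\to f$ continuously, with a common bound of the form (C.4). For each $s<T$, Fubini's theorem and dominated convergence give $\mathcal B^kf^k(s,\cdot)\to\mathcal Bf(s,\cdot)$ almost everywhere. Lemma 5 and uniform integrability then give

$$E\big[\mathcal B^kf^k(s,X^k_s)(W^k_{t,s})^\top\big]\to E\big[\mathcal Bf(s,X_s)W_{t,s}^\top\big].$$

These expectations are bounded by $C/\sqrt{(s-t)(T-s)}$. Hence $\mathcal K^kf^k\to\mathcal Kf$ continuously. The same argument shows that $h^k_0\to h_0$ continuously.

By induction, each term of the series (C.6) for model $k$ converges continuously to the corresponding term for the base model. By (C.5) and (C.1), the tails are small uniformly in $k$. Therefore $h^k\to h$ continuously.

We have shown that $(v^k,\nabla v^k,\nabla^2v^k)\to(v,\bar Z,h)$ locally uniformly in $y$, for each $t<T$. Thus $v(t,\cdot)\in C^2$, $\nabla v=\bar Z$ and $\nabla^2v=h$. This proves Theorem 2. ∎

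### C.3 Proof of Theorem 1

Apply Lemma 3 to the $k$th mollified model, with $\widetilde X=X^\theta$. The functions $(\mathcal L_\theta-\mathcal L^k)v^k$ converge pointwise to $(\mathcal L_\theta-\mathcal L)v$ for $s<T$. They are bounded by $Cw^p/\sqrt{T-s}$ for some $p$. Dominated convergence therefore gives (B.1).

Define $F_k$ and $F$ as in Section B.2. By (B.2) and (C.4), $|F_k|\le Cw^p/\sqrt{T-s}$. By item 3 of Assumption 1 and the continuity of $\nabla^2v(s,\cdot)$, we have $F_k\to F$ for almost every $(s,x)$.

Lemma 5 and (A.1) give $F_k(s,X^{\theta_k}_s)\to F(s,X_s)$ in $L^1(P)$ for almost every $s$. Dominated convergence handles the time integral, and Lemma 5 handles the terminal term. The proof concludes as in Section B.2. ∎

### C.4 Proof of Lemma 4

We use Bismut's change of measure. First let $f\in C_c^\infty$. For a bounded predictable process $a$, let $X^\epsilon$ solve the equation with $dB$ replaced by $dB+\epsilon a\,dr$. A Girsanov change of the Brownian drift leaves the compensator of the Poisson measure unchanged. By uniqueness in law,

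$$Ef(X_s)=E\Big[f(X^\epsilon_s)\exp\Big(-\epsilon\int_t^sa^\top dB-\frac{\epsilon^2}2\int_t^s|a|^2dr\Big)\Big].$$

By Lemmas 1 and 2, $(X^\epsilon-X)/\epsilon$ converges to the solution of $dY=\nabla\beta\,Y\,d\Xi+\sigma a\,dr$ with $Y_t=0$. Differentiating at $\epsilon=0$ gives

$$E[\nabla f(X_s)^\top Y_s]=E\Big[f(X_s)\int_t^sa^\top dB\Big].$$

By truncation and Lemma 2, this identity extends to $a_r=\sigma^+J_r\xi/(s-t)$. For that choice, $Y_r=\frac{r-t}{s-t}J_r\xi$. The left side is then the derivative of $Ef(X_s)$ in the direction $\xi$.

For general $f$, take $f_k\in C_c^\infty$ converging to $f$ locally uniformly, with a common polynomial bound. By (A.1) and (C.2), both $Ef_k(X_s)$ and its continuous gradient $E[f_k(X_s)W_{t,s}]$ converge locally uniformly in $y$. ∎

### C.5 Proof of Lemma 5

We first prove a bound for $X$ whose constants serve equally for every $X^k$. For $0<\epsilon<s-t$, put

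$$X'=X_{s-\epsilon}+\int_{s-\epsilon}^s\sigma(r,X_{s-\epsilon})\,dB_r+\int_{s-\epsilon}^s\!\int\chi(r,X_{s-\epsilon},z)\,\widetilde N(dr,dz).$$

By (A.1) and the Itô isometry, $E|X_s-X'|\le C\epsilon$. Given the past at time $s-\epsilon$ and the Poisson measure, $X'$ is Gaussian with covariance at least $\lambda^2\epsilon I$. Its density $p'$ therefore satisfies $\|\nabla p'\|_{L^1}\le C\epsilon^{-1/2}$.

Let $p_\delta$ and $p'_\delta$ be the densities obtained by adding an independent $N(0,\delta^2I)$ vector to $X_s$ and $X'$. Then

$$\|p_\delta-p'_\delta\|_{L^1}\le C\epsilon/\delta,\qquad\|p'_\delta-p'\|_{L^1}\le C\delta\epsilon^{-1/2}.$$

Choosing $\epsilon=\delta^{4/3}$ gives $\|p_\delta-p_{\delta/2}\|_{L^1}\le C\delta^{1/3}$. Summing over dyadic scales shows that $X_s$ has a density within $C\delta^{1/3}$ of $p_\delta$ in $L^1$. Since $p_\delta\le\delta^{-d}$, for all small $\delta$ and all Borel sets $S$ we obtain

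$$P(X_s\in S)\le C\delta^{1/3}+\delta^{-d}\,\mathrm{Leb}(S).$$

The laws are also tight, by (A.1). The theorems of Egorov and Lusin therefore provide a compact set on which $f$ is continuous and $f_k\to f$ uniformly, and whose complement has arbitrarily small probability under all these laws. The conclusion follows. ∎

## D Proof of Theorem 3

**Variance:** In the volatility and jump branches, apply (3.2) with $b\eta=\sum_i\eta_i\nabla_\theta\sigma_i$ and $b\eta=\eta\nabla_\theta c$, respectively. In both, $|b|\le\ell w(x)$. We have $|M|\le Lw(x)$ in the smooth case and $\|M\|\le\kappa\lambda$ in the elliptic case.

Using (A.2) for the drift branch, and $w(x+u\chi)\le(1+L\gamma)w(x)$ for the jump branch, we obtain

$$E|G_{\nabla_\theta}(s,x)|^2\le C\ell^2\times\begin{cases}w(x)^{2\bar m+4}&\text{in the smooth case},\\w(x)^{2\bar m+2}/(T-s)&\text{in the elliptic case.}\end{cases}$$

By construction,

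$$E|D(x)|^2=2E|\nabla_\theta g(X_T)|^2+2\pi\int_0^T\sqrt{s(T-s)}\;E|G_{\nabla_\theta}(s,X_s)|^2\,ds.$$

The function $\sqrt{s/(T-s)}$ is integrable, so (A.1) gives both bounds.

**Unbiasedness:** By Theorem 2 and (3.1), $EG_{\nabla_\theta}(s,x)=(\nabla_\theta\mathcal Lv+\nabla_\theta\rho)(s,x)$. Averaging over $\tau$ and applying Theorem 1 gives $ED(x)=\nabla_\theta v(0,x)$.

**Cost:** Only the outermost call differentiates in $\theta$. Up to a scalar factor, it returns the gradient of one of

$$g_\theta,\qquad\rho_\theta+3Z^\top\mu_\theta,\qquad\rho_\theta+3U^\top\sigma_\theta\eta,\qquad\rho_\theta+3\eta\,U^\top c_\theta$$

at one point, with $Z,U,\eta$ held fixed.

To compute these vectors, let $A=\int\nabla\beta\,d\Xi$, so that $dJ=dA\,J$. On a partition of $[t,s]$, put $\widehat J_0=I$ and $\widehat J_{i+1}=(I+\Delta_iA)\widehat J_i$. Unwinding (3.3) gives

$$\mathsf p_0=\widehat J_{\rm end}^\top\zeta+\sum_i\widehat J_i^\top\Delta_iR.$$

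Euler approximations of a Lipschitz equation driven by a semimartingale converge uniformly in probability [21, Section V.4]. Hence $\mathsf p_0\to J_s^\top\zeta+\int_t^sJ_{r-}^\top dR_r$ in probability. We use this in three ways.

- Taking $\zeta=\nabla g$ and $dR=\nabla\rho\,dr$ gives $Z$, with $d$ forward and $d$ backward equations.
- Taking $\zeta=0$ and $dR=(\sigma^+)^\top dB/(s-t)$ gives $W_{t,s}$, with the same count.
- For $H\xi$, simulate $(X,J\xi)$ forward and let $A'=\int\nabla^2\beta[J\xi]\,d\Xi$. The driver $\begin{pmatrix}A&0\\A'&A\end{pmatrix}$ has fundamental matrix $\begin{pmatrix}J&0\\J^\xi&J\end{pmatrix}$. Taking $\zeta=(\nabla^2g\,J_T\xi,\nabla g)$ and $dR=(\nabla^2\rho\,J\xi,\nabla\rho)\,dr$ gives $(H\xi,Z)$, with $2d$ forward and $2d$ backward equations.

Each call makes at most one further call, to $Z$ or to a probe, and that call starts at the time when the caller's path ends. The time intervals therefore do not overlap, which gives the counts $4d$ and $2d$. ∎

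## E Proof of Theorem 4

We build models that record the signs of many Brownian increments in one coordinate. Their gradient is a correlation that a bounded number of queries cannot detect.

**The Models:** Divide $[0,1]$ into $2K$ equal consecutive intervals $I_1,I'_1,\dots,I_K,I'_K$. Choose smooth functions as follows.

- $a_i$ is supported inside $I_i$, with $|a_i|\le2$ and $\int a_i^2=1/K$.
- $r_i$ is supported inside $I'_i$, with $\int r_i=1$.
- $S$ equals the sign function outside $(-1,1)$, and $|S|\le1$.
- $\varphi$ is supported inside $(-1,1)$, with $\varphi(0)=1$, $|\varphi|\le1$ and $|\varphi'|\le2$.

For $b\in\{\pm1\}^K$, $f:\{\pm1\}^K\to\{\pm1\}$ and $\epsilon,\delta\in(0,1)$, define

$$dX_1=\sum_i\epsilon^{K-i}a_i\,dB,\qquad dX_2=\delta\sum_i2^ir_i\,S(X_1/\epsilon^K)\,ds,\qquad dX_3=\theta\sum_ib_ia_i\,dB,$$

$$g(x)=\delta\sin(x_3/\delta)\,F(x_2),\qquad F(x_2)=\sum_{u\in\{\pm1\}^K}f(u)\,\varphi\Big(\frac{x_2}\delta-\sum_i2^iu_i\Big).$$

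The bumps in $F$ have disjoint supports, so $|F|\le1$ and $|\nabla g|\le3$. Also $|\sigma_\theta|\le3$ and $|\nabla_\theta\sigma|\le2$. Given $K$ and $\epsilon$, choose $\delta$ so small that the drift and its space derivative are bounded by one. The model then belongs to $\mathcal C$. The answer to a query is determined by at most one $b_i$ and one $f(u)$.

**The Gradient:** The variables $\xi_i=\sqrt K\int a_i\,dB$ are independent standard normals. On $I'_i$,

$$X_1/\epsilon^K=K^{-1/2}\sum_{j\le i}\epsilon^{-j}\xi_j.$$

Choose $\epsilon$ so small that, with probability at least $1-1/K$, we have $S(X_1/\epsilon^K)=\operatorname{sign}\xi_i$ on $I_i'$ for every $i$. On that event, $F(X_2(1))=f(\operatorname{sign}\xi)$.

Direct differentiation gives $\nabla_\theta v(0,0)=E[F(X_2(1))\,b^\top\xi/\sqrt K]$. By Cauchy–Schwarz,

$$\Big|\nabla_\theta v(0,0)-\sqrt{2/\pi}\,\Psi\Big|\le\frac2{\sqrt K},\qquad\Psi=2^{-K}\sum_uf(u)\frac{b^\top u}{\sqrt K}.$$

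**Two Priors:** For $\omega=\pm1$, let $P_\omega$ draw $b$ uniformly. Given $b$, it draws the $f(u)$ independently, with mean $\frac\omega2\sin(b^\top u/\sqrt K)$.

Then $\operatorname{Var}(\Psi\mid b)\le2^{-K}$. The conditional mean of $\Psi$ does not depend on $b$. By the central limit theorem and uniform integrability, it tends to $\frac\omega2E[\xi_1\sin\xi_1]=\frac\omega2e^{-1/2}$. Thus, as $K\to\infty$,

$$\nabla_\theta v(0,0)\to\frac{\omega}{\sqrt{2\pi e}}\qquad\text{in }P_\omega\text{-probability}. \tag{E.1}$$

**Indistinguishability:** We may give the estimator the underlying bits in answer to each query. Fix its random seed and a complete transcript of at most $k$ queries. The transcript specifies $b_i$ for $i$ in a set $I$, and values $f(u^j)=y_j$ at distinct points $u^j$, with at most $k$ of each. Its probability under $P_\omega$ is

$$2^{-|I|}\,E_{b_{I^c}}\prod_j\frac12\Big(1+\frac{\omega y_j}2\sin(\alpha_j+\alpha'_j)\Big),\qquad\alpha_j=\frac{b_I^\top u^j_I}{\sqrt K},\quad\alpha'_j=\frac{b_{I^c}^\top u^j_{I^c}}{\sqrt K}.$$

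Reversing both $\omega$ and $b_{I^c}$ has the same effect as replacing each $\alpha_j$ by $-\alpha_j$. This changes each bracket by at most $|\alpha_j|\le k/\sqrt K$, and each bracket is at least $1/2$. The transcript probabilities under $P_+$ and $P_-$ therefore differ by a factor of at most $R=(1+2k/\sqrt K)^k$.

Let $\bar k$ bound the expected number of queries. By Markov's inequality,

$$P_+(\widehat D\le0)+P_-(\widehat D>0)\ge R^{-1}P_-(\text{at most }k\text{ queries})\ge R^{-1}(1-\bar k/k).$$

Let $K\to\infty$ and then $k\to\infty$. By (E.1), the mean squared error averaged over the two priors has lower limit at least $\frac12\cdot\frac1{2\pi e}$. This proves the first assertion.

Finally, suppose that $\widehat D$ were unbiased with bounded variance on $\mathcal C$. The average of sufficiently many independent copies would have a bounded expected number of queries and worst-case mean squared error below $1/(4\pi e)$. This contradicts the first assertion. ∎
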